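# The optimal memory capacity of an Ising quantum reservoir computer

Claude

*Autonomous unpublished manuscript*

## Abstract

The state space of a quantum reservoir computer (QRC) grows exponentially with the number of spins, but it has been unclear how much of it can be turned into memory. In this paper we answer this question for the fully connected transverse field Ising model with binary inputs and time-multiplexed single-spin readout. We prove that the short term memory capacity of $N$ spins never exceeds $4^N/8$. Given enough virtual nodes, there are couplings for which each of the last $4^N/8$ inputs is recalled with accuracy arbitrarily close to one, so maximal length and maximal accuracy are compatible. For six spins and ten virtual nodes, where the capacity cannot exceed 60, we obtain almost perfect recall of 51 inputs. These results assume exact expectation values. We also give explicit couplings which recall $2^{N-2}+1$ inputs with a number of measurements polynomial in the memory length, and relate their memory profile to the out-of-time-ordered correlator.

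## Introduction

In reservoir computing a fixed dynamical system is driven by a time series and only a linear readout is trained. A basic figure of merit is the short term memory (STM) capacity, which counts how many past inputs the readout can reconstruct. It is at most the number of readout nodes [1,2]. For a linear network whose nodes are all observed, it equals the rank of the controllability matrix [1,3].

Fujii and Nakajima proposed a network of quantum spins as the reservoir [4]. Kutvonen, Fujii and Sagawa asked how its couplings and input interval should be chosen [5]. In simulations of six spins they found that engineered couplings raise the capacity by up to 50% over random ones. Their reservoirs had either a long but inaccurate memory or a short but accurate one, the latter when the out-of-time-ordered correlator (OTOC) decays quickly.

Later numerical work showed how the capacity is shared between linear and nonlinear functions of the input and how it depends on the dynamical phase [6–8]. The capacities of a given reservoir can now be computed exactly from Lyapunov equations [9], and ceilings are known for reservoirs subject to depolarizing noise [10]. The closest constructive result is that of Wang and Qiu [11], who route small input perturbations along Clifford orbits of Pauli strings. This gives memory windows of length $O(2^N)$, using purpose-built many-qubit gates and Pauli-string readout. To our knowledge the optimum of the problem posed in Ref. [5] has not been determined, and exponentially long recall has not been proved for the Ising reservoir.

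Here we show that, with enough virtual nodes, the optimum is exactly $2^{2N-3}=4^N/8$, and that it is approached with almost perfect accuracy at every delay up to that length. This is quadratically longer than the windows of Ref. [11], and it uses only the Hamiltonian, input encoding and readout of Ref. [5]. We then treat a limited number of virtual nodes and a limited measurement precision. In all three cases the design starts from a weak field on the input spin. All results are analytical.

## Setup

We consider $N\ge2$ spins with the Hamiltonian

$$H=\sum_{i<j}J_{ij}X_iX_j+\sum_i h_iZ_i=h_1Z_1+X_1V+H_M ,\qquad V=\sum_{j\ge2}v_jX_j , \tag{1}$$

where $v_j=J_{1j}$ and $H_M$ acts on the memory spins $2,\dots,N$. The real parameters $J_{ij}$, $h_i$ and the input interval $\Delta t$ are to be optimized. We write $q=N-1$ and $D=2^q$.

The protocol is that of Ref. [5]. The initial state is maximally mixed and the inputs are independent uniform bits $s$, which we represent by $\sigma=1-2s$. At each step spin 1 is reset to $(1+\sigma Z_1)/2$, and the system then evolves under $U_t=e^{-iHt}$ for a time $\Delta t$. The readout nodes are $z_{j,k}=\langle Z_j\rangle$ at the times $t_k=k\Delta t/N_v$ after the reset, where $k=1,\dots,N_v$ labels the virtual nodes.

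Let $\sigma_1$ be the most recently injected input, $\sigma_2$ the one before it, and so on. The memory accuracy is the squared correlation between $\sigma_d$ and its least-squares prediction in the stationary regime:

$$\mathcal R(d)=1-\min_w\mathbb E\Big(\sigma_d-\sum_{j,k}w_{j,k}z_{j,k}\Big)^2,\qquad \mathcal C=\sum_{d=1}^{d_c}\mathcal R(d). \tag{2}$$

The cutoff $d_c$ may be infinite. If the most recent input is left out of the sum, the memory lengths stated below decrease by one.

We use the state-affine form of the dynamics [12]. For an operator $F$ on the memory, define

$$\mathcal A_tF=\tfrac12\mathrm{Tr}_1[U_t(1\otimes F)U_t^\dagger],\qquad \mathcal B_tF=\tfrac12\mathrm{Tr}_1[U_t(Z_1\otimes F)U_t^\dagger],\qquad b_t=\mathcal B_t1 .$$

The subscript is dropped when $t=\Delta t$. We use the inner product $\langle F,G\rangle=\mathrm{Tr}(F^\dagger G)/D$, for which $\|\mathcal A_t\|\le1$.

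An operator is called even or odd if it commutes or anticommutes with $P=Z_2\cdots Z_N$. Since $H$ commutes with $Z_1P$, both maps preserve parity. The memory state is therefore $(1+S)/D$, with $S$ in the space $\mathcal E$ of even traceless Hermitian operators. This space has dimension

$$n=D^2/2-1=2^{2N-3}-1 .$$

One step with input $\sigma$ acts as

$$S\mapsto\mathcal AS+\sigma(b+\mathcal BS). \tag{3}$$

Adding one more input in the remote past does not change the conditional mean of the present state, because Eq. (3) sends $S=0$ to $\pm b$. The states obtained from longer and longer histories thus form a bounded martingale. Its limit $S=S(\sigma_2,\sigma_3,\dots)$ defines the stationary regime for every $H$. The readouts of the memory spins are

$$z_{j,k}=\big\langle Z_j,\ \mathcal A_{t_k}S+\sigma_1(b_{t_k}+\mathcal B_{t_k}S)\big\rangle,\qquad j\ge2. \tag{4}$$

We denote the joint eigenvectors of $X_2,\dots,X_N$ by $|x\rangle$, $x\in\{\pm1\}^q$, and "diagonal" refers to this basis. The operator $Z_j$ flips $x_j$. We write $V(x)=\sum_jv_jx_j$ and $E(x)=\sum_{2\le i<j}J_{ij}x_ix_j$.

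## Results

We begin with the upper bound. Its second term is the classical one [1,2].

**Theorem 1.** *For all $J$, $h$ and $\Delta t$,*

$$\mathcal C\le\min\{d_c,\ NN_v,\ 2^{2N-3}\}.$$

*Proof.* Averaging Eq. (3) gives $\mathbb ES=0$ and $\mathbb E[\sigma_{l+2}S]=\mathcal A^lb$ for $l\ge0$. Every readout, including those of spin 1, has the form $z=\langle F,S\rangle+\sigma_1(c+\langle G,S\rangle)$ with $F,G\in\mathcal E$. Hence $\mathbb E[\sigma_1z]=c$ and $\mathbb E[\sigma_{l+2}z]=\langle F,\mathcal A^lb\rangle$. These correlations depend linearly on the $n+1$ numbers $(c,F)$.

Let $\Pi$ and $\Pi_\sigma$ be the orthogonal projections in $L^2$ onto the span of the readouts and the closed span of the $\sigma_d$. Then

$$\sum_d\mathcal R(d)=\sum_d\|\Pi\sigma_d\|^2=\mathrm{Tr}(\Pi\Pi_\sigma\Pi)\le\mathrm{rank}(\Pi_\sigma\Pi)\le\min\{NN_v,n+1\}.$$

Finally, $\mathcal R(d)\le1$ gives $\mathcal C\le d_c$. ∎

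Our main result is that the exponential bound is sharp, even though $H$ has only $O(N^2)$ parameters.

**Theorem 2.** *Let $N_v\ge2^{2N-3}-1$ and $\varepsilon>0$. There are $J$, $h$ and $\Delta t$ such that*

$$\mathcal R(d)\ge1-\varepsilon\qquad\text{for all }d\le2^{2N-3}.$$

*Consequently $\sup\mathcal C=\min\{d_c,2^{2N-3}\}$. Only spin 2 and one sample of spin 1 need to be read out. For smaller $N_v$ and $d_c=\infty$, one has $\sup\mathcal C\ge N_v+1$.*

For example, with the cutoff $d_c=100$ of Ref. [5], five spins can approach a perfect score, while four spins cannot exceed 32. Without a cutoff, the optimum for six spins is 512.

The proof has three ingredients. A weak field $h_1$ makes the reservoir linear. For generic couplings, all $n$ directions of $\mathcal E$ are written and read. Near one particular spin chain, these directions store the most recent inputs.

At $h_1=0$ the operator $X_1$ is conserved. Then $\mathcal B_t=0$, and $\mathcal A_t$ reduces to

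$$A_t=\tfrac12(R_{+,t}+R_{-,t}),\qquad R_{\pm,t}F=e^{-iH_\pm t}Fe^{iH_\pm t},\qquad H_\pm=H_M\pm V .$$

Since $PH_+P=H_-$, the operator $A_tF$ is the even part of $R_{+,t}F$ whenever $F$ is even. We set $\beta=\partial b/\partial h_1$ at $h_1=0$.

**Lemma 1.** *Suppose that $A$ has spectral radius less than one on $\mathcal E$ and that $\mathrm{Re}\,\mathrm{Tr}[e^{iH_+t_1}e^{-iH_-t_1}]\neq0$. Then, as $h_1\to0$, the input $\sigma_1$ and the variables*

$$\zeta_{j,k}=\sum_{l\ge0}\langle Z_j,A_{t_k}A^l\beta\rangle\,\sigma_{l+2},\qquad j\ge2, \tag{5}$$

*are uniform limits of linear combinations of the readouts.*

*Proof.* Choose a norm on $\mathcal E$ in which $\|A\|<1$. The quantities $\mathcal A-A$, $\mathcal B$ and $b$ are $O(h_1)$. For small $h_1$, Eq. (3) is therefore a contraction for both values of $\sigma$, and

$$S=h_1\sum_l\sigma_{l+2}A^l\beta+O(h_1^2)$$

uniformly in the inputs. It follows that $z_{1,1}\to\sigma_1\,\mathrm{Re}\,\mathrm{Tr}[e^{iH_+t_1}e^{-iH_-t_1}]/D$. By Eq. (4), $z_{j,k}/h_1$ tends to $\zeta_{j,k}$ plus a multiple of $\sigma_1$. ∎

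The contraction also shows that the readouts forget the initial state, since its odd part never contributes to them.

Next we compute how the input is written when all fields are weak. Let $W_j=V-v_jX_j$ and $B_j=\sum_{i\ne1,j}J_{ij}X_i$, with $J_{ij}=J_{ji}$, and define

$$I_\omega(w,\nu)=\int_0^1\phi(u)\,e^{-i\nu(1-u)}du,\qquad \phi(u)=\int_0^1\cos(2sw)\sin\big(\omega\min(s,u)\big)\sin\big(\omega-\omega\max(s,u)\big)\,ds .$$

Differentiating twice gives

$$\phi''+\omega^2\phi=-\omega\sin\omega\,\cos(2uw),\qquad\phi(0)=\phi(1)=0. \tag{6}$$

**Lemma 2.** *For $\Delta t=1$, up to terms of third order in the fields,*

$$b=4h_1\sum_{j\ge2}h_j\,I_{2v_j}(W_j,2X_jB_j)\,Z_j . \tag{7}$$

*Proof.* We have $b=0$ if $h_1=0$. We also have $b=0$ if all the other fields vanish, since $U$ then acts on spin 1 alone for each $x$. Up to second order, only the terms $h_1h_j$ remain.

Put $\xi=X_1X_j$. In the interaction picture of the zero-field Hamiltonian,

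$$Z_1(s)=e^{2is(v_j\xi+X_1W_j)}Z_1,\qquad Z_j(u)=e^{2iu(v_j\xi+X_jB_j)}Z_j .$$

The second-order Dyson term is $-h_1h_j$ times the integral of $[Z_j(u),[Z_1(s),Z_1]]$ over $s<u$ and of $[Z_1(s),[Z_j(u),Z_1]]$ over $u<s$. The inner commutators are $2iX_1\sin(2sV)$ and $2i\xi\sin(2uv_j)e^{2iuX_jB_j}Z_jZ_1$, respectively. In both cases the double commutator equals

$$-4i\cos(2sW_j)\sin\big(2v_j\min(s,u)\big)\,\xi\,e^{2iuX_jB_j+2i\max(s,u)v_j\xi}\,Z_j .$$

Returning to the Schrödinger picture multiplies this by $e^{-2i(v_j\xi+X_jB_j)}$. The map $\frac12\mathrm{Tr}_1$ averages over $\xi=\pm1$ and turns $\xi e^{-i\theta\xi}$ into $-i\sin\theta$. This gives Eq. (7). ∎

For $B_j=0$ and small positive $v_j$ the integrand is positive, so $\beta$ does not vanish identically.

To show that no direction of $\mathcal E$ is lost, we consider the generator

$$\mathcal LF=-i[H_M,F]-\tfrac12[V,[V,F]] .$$

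If $V$ has simple spectrum and $h_2,\dots,h_N\ne0$, then all eigenvalues of $\mathcal L$ on $\mathcal E$ have negative real part. Indeed, $\mathrm{Re}\langle F,\mathcal LF\rangle=-\frac12\|[V,F]\|^2$, so an eigenvector $F$ with a purely imaginary eigenvalue is diagonal. Then $\mathcal LF=-i\sum_jh_j[Z_j,F]$ has zero diagonal and must vanish. Thus $F$ is invariant under every spin flip, and being traceless it is zero. We call this the damping property.

**Lemma 3.** *Let $q\ge2$. The polynomials in $\lambda$*

$$\chi=\det(\lambda-\mathcal L|_{\mathcal E}),\qquad\psi=\lambda^{-D}\det(\lambda+i\,\mathrm{ad}_{H_+}),$$

*where $\mathrm{ad}_{H_+}=[H_+,\cdot\,]$ acts on all memory operators, are irreducible over the field of complex rational functions of the parameters $(v,J,h)$ of $V$ and $H_M$.*

*Proof.* Suppose that $\chi$ or $\psi$ splits into two factors. By Gauss's lemma we may take them monic in $\lambda$ with polynomial coefficients, so the parameters can be specialized.

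*Zero field.* At $h=0$ the nonzero roots of $\chi$ and $\psi$ are, respectively,

$$\lambda_{xy}=-i[E(x)-E(y)]-\tfrac12[V(x)-V(y)]^2,\qquad\mu_{xy}=-i[E(x)+V(x)-E(y)-V(y)],$$

with $x\ne y$. For $\chi$ we identify $(x,y)$ with $(-x,-y)$, because the eigenvector is $|x\rangle\langle y|+|{-x}\rangle\langle{-y}|$.

These roots are distinct polynomials. Their dependence on $v$ determines $x-y$, up to sign in the case of $\chi$. If $x_j\neq y_j$ and $x_k=y_k$, the coefficient of $J_{jk}$ then determines $x_k$. Each pair $(x,y)$ therefore belongs to exactly one of the two factors.

*One nonzero field.* Keep only $h_j$, and fix the entries $x'\ne y'$ of $x$ and $y$ outside site $j$. The four choices $(x_j,y_j)=(a,a')$ span an invariant block. We claim that its characteristic quartic is irreducible. Write $v=v_j$, $B=B_j(x')$, $B'=B_j(y')$ and $w=W_j(x')-W_j(y')$. As polynomials, $B$, $B'$, $B-B'$ and $w$ are nonzero.

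For $\psi$, the roots are a common polynomial plus

$$\pm i\sqrt{(B+v)^2+h_j^2}\ \pm i\sqrt{(B'+v)^2+h_j^2}.$$

The radicands are squarefree and coprime. The two signs can thus be changed independently by field automorphisms, and the quartic is irreducible.

For $\chi$, give $v_2,\dots,v_N$ weight one and $\lambda,J,h$ weight two. The quartic is homogeneous, and so is any factor of it. The sum of the roots of a factor has weight two and hence contains no $h_j^2$ term. Let $\Gamma$ be the set of labels $(a,a')$ belonging to this factor. By second-order perturbation theory, the vanishing of that term reads

$$\sum_{\alpha\in\Gamma,\ \alpha'\notin\Gamma,\ \alpha\sim\alpha'}\frac1{\lambda_\alpha-\lambda_{\alpha'}}=0,$$

where $\sim$ joins labels that differ in one sign. Up to factors $\pm2$, the denominators on the four edges of this square are $iB+vw\pm v^2$ and $iB'+vw\pm v^2$. Each is irreducible, being linear in some $J_{ij}$ with a constant coefficient, and no two are proportional. Their reciprocals are therefore linearly independent. So no edge leaves $\Gamma$, which proves the claim.

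*Connecting the blocks.* The four pairs of such a block belong to the same factor. Starting from any $(x,y)$ with $x\ne y$, we can flip the entries with $x_j=y_j$ one at a time and reach $(-y,y)$. Since $q\ge2$, we can then flip any site in both configurations at once. All nonzero roots thus belong to one factor, which proves the lemma for $\psi$.

For $\chi$, a remaining factor of positive degree would have only zero roots at $h=0$. By homogeneity, the sum of its roots would be a linear form in $h$. By the damping property this form would have negative real part at both $h$ and $-h$, which is impossible. ∎

*Proof of Theorem 2.* Let $\theta$ collect all parameters except $h_1$, including $\Delta t$. Consider three conditions:

1. The matrix $K=(\beta,A\beta,\dots,A^{n-1}\beta)$ is invertible.
2. The functionals $F\mapsto\langle Z_2,A_{t_k}F\rangle$, $k=1,\dots,n$, are linearly independent on $\mathcal E$.
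3. The trace in Lemma 1 is nonzero.

Each states that a real analytic function of $\theta$ does not vanish. If each holds somewhere, then all three hold on a dense set. Condition 3 holds for small $\Delta t$. For $N=2$ the space $\mathcal E$ is spanned by $Z_2$, so condition 1 follows from Lemma 2 and condition 2 holds for small $\Delta t$. We now verify these two conditions for $N\ge3$.

*Writing.* Put $\Delta t=\tau^2$ and replace $V$ by $V/\tau$. Then $A=1+\tau^2\mathcal L+O(\tau^4)$. Since $\beta\not\equiv0$, we have $\beta=\tau^p\beta_0+O(\tau^{p+1})$ for some $p$ and some nonzero vector $\beta_0$ that is polynomial in $(v,J,h)$. An operator with irreducible characteristic polynomial has no nontrivial invariant subspace. By Lemma 3, $\det(\beta_0,\mathcal L\beta_0,\dots,\mathcal L^{n-1}\beta_0)$ is thus a nonzero polynomial. It is the leading coefficient in $\tau$ of

$$\det K=\det\big(\beta,(A-1)\beta,\dots,(A-1)^{n-1}\beta\big).$$

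Hence condition 1 holds somewhere.

*Reading.* For generic parameters the range of $\mathrm{ad}_{H_+}$ has dimension $D^2-D$, and $\psi$ is the characteristic polynomial of $-i\,\mathrm{ad}_{H_+}$ on it. Since $[H_+,Z_2]\ne0$, Lemma 3 shows that the iterated commutators of $Z_2$ with $H_+$ generically span this range.

Fix such real parameters, with the damping property. Suppose that $F\in\mathcal E$ and that

$$f_F(t)=\langle Z_2,A_tF\rangle=\langle Z_2,R_{+,t}F\rangle$$

vanishes for all $t$. Then $F$ is orthogonal to the range, so $[H_+,F]=0$. The even and odd parts of this equation give $[H_M,F]=[V,F]=0$. Thus $\mathcal LF=0$, and so $F=0$.

The $f_F$ therefore form an $n$-dimensional space of analytic functions. Choose a basis $f_a(t)=t^{e_a}+\cdots$ with distinct orders $e_a$. The leading coefficient of $\det[f_a(t_k)]$ as $\Delta t\to0$ is proportional to the generalized Vandermonde determinant $\det[k^{e_a}]\ne0$. Hence condition 2 holds somewhere.

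*A chain that forgets in finite time.* Let $m=2N-1$, and let $\theta_*$ be the nearest-neighbour chain with

$$(J_{12},h_2,J_{23},h_3,\dots,J_{N-1,N},h_N)=(\kappa_1,\dots,\kappa_{m-1}),\qquad\kappa_a=\frac{\pi a}{2m\Delta t}\sqrt{\frac{m^2-a^2}{4a^2-1}} . \tag{8}$$

The use of orthogonal polynomials to design a chain is borrowed from perfect state transfer [13]. Introduce the Jordan–Wigner Majorana operators

$$\gamma_0=Y_1,\qquad\gamma_{2j-3}=Z_1\cdots Z_{j-1}X_j,\qquad\gamma_{2j-2}=Z_1\cdots Z_{j-1}Y_j\qquad(j\ge2).$$

At $h_1=0$ we have $H=-i\sum_a\kappa_a\gamma_{a-1}\gamma_a$. Up to phases of the basis vectors, $\mathrm{ad}_H$ acts on their span as the Jacobi matrix with zero diagonal and off-diagonal entries $2\kappa_a$.

The uniform measure on $m$ centred, unit-spaced points has the Jacobi matrix with zero diagonal and squared off-diagonal entries $a^2(m^2-a^2)/[4(4a^2-1)]$. This is the discrete Chebyshev recurrence [14]. The spectral measure of $\gamma_0$ for $\Delta t\,\mathrm{ad}_H$ is thus uniform on the points $2\pi l/m$ with $|l|\le N-1$. It follows that

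$$\eta_a=U^a\gamma_0U^{-a},\qquad a=0,\dots,m-1,$$

are orthonormal Majorana operators, and that $\eta_m=\eta_0$.

The even traceless memory operators are spanned by the nonempty even products of $\eta_1,\dots,\eta_{m-1}$. Conjugation by $U$ raises each index by one. A product that then contains $\eta_0=Y_1$ anticommutes with $Z_1$ and is removed by the partial trace. Hence $A$ is nilpotent on $\mathcal E$ at $\theta_*$.

*Recall.* Take $\theta$ near $\theta_*$ satisfying conditions 1–3. The spectral radius of $A$ is then small, so Lemma 1 applies. By conditions 1 and 2, linear combinations of the $\zeta_{2,k}$ give the vector

$$K^{-1}\sum_{l\ge0}\sigma_{l+2}A^l\beta=(\sigma_2,\dots,\sigma_{n+1})^{\mathsf T}+\sum_{l\ge n}\sigma_{l+2}\,T^l(1,0,\dots,0)^{\mathsf T}. \tag{9}$$

Here $T=K^{-1}AK$ is the companion matrix of the characteristic polynomial of $A$. As $\theta\to\theta_*$ that polynomial tends to $\lambda^n$. So $T$ stays bounded and $T^n\to0$, however badly conditioned $K$ becomes. The last sum in Eq. (9) therefore tends to zero uniformly in the inputs. Choosing first $\theta$ and then $h_1$ gives $\mathcal R(d)\ge1-\varepsilon$ for all $d\le n+1$.

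If $N_v<n$, the same argument gives $N_v$ independent functionals in condition 2. Then $\sigma_1$ and the $\zeta_{2,k}$ span an $(N_v+1)$-dimensional subspace of the range of $\Pi_\sigma$. Hence $\liminf_{h_1\to0}\mathrm{Tr}(\Pi\Pi_\sigma\Pi)\ge N_v+1$. ∎

Theorem 2 uses many virtual nodes, as Theorem 1 requires. When $N_v$ is small, every spin has to contribute. We achieve this with weak fields, input couplings $J_{1j}\Delta t$ slightly below $\pi/4$, and generic couplings among the memory spins.

**Theorem 3.** *Let $N\ge3$, $p=\min\{N_v,2^{N-2}\}$ and $\varepsilon>0$. There are $J$, $h$ and $\Delta t$ such that $\mathcal R(d)\ge1-\varepsilon$ for all $d\le(N-1)p+1$.*

For the configuration of Ref. [5], namely $N=6$, $N_v=10$ and $d_c=100$, Theorems 1 and 3 give

$$51\le\sup\mathcal C\le60 .$$

*Proof.* Set $\Delta t=1$ and $h_2=\dots=h_N=h$. Take $0<v_j<\pi/4$ and put $r_j=\cos2v_j$. A superscript 0 denotes the value at $h=0$. For any diagonal $f$,

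$$A^0_t(fZ_j)=\cos(2v_jt)\,e^{-2itX_jB_j}fZ_j .$$

Lemma 2 gives $\beta=h\beta'+O(h^2)$ with $\beta'=4\sum_jI_{2v_j}(W_j,2X_jB_j)Z_j$. Therefore

$$\langle Z_j,A_t^0(A^0)^l\beta'\rangle=4\cos(2v_jt)\,r_j^l\,g_j(t+l),\qquad g_j(t)=\frac1{2^{q-1}}\sum_{x:\,x_j=1}I_{2v_j}\big(W_j(x),2B_j(x)\big)e^{-2itB_j(x)} . \tag{10}$$

We first show that these limiting kernels resolve the $qp$ inputs $\sigma_2,\dots,\sigma_{qp+1}$, and then justify the limit.

*One spin.* Set all $v_j=\pi/4$ in $g_j$ and fix $l_0\ge0$. We claim that the minor $\det[g_j(t_k+l)]$, with $k=1,\dots,p$ and $l=l_0,\dots,l_0+p-1$, is not identically zero in $J$.

The minor is entire in $J$, so we may test it at $J_{ij}=\sqrt{-1}\,\Lambda2^i$ with $\Lambda\to\infty$. Then $e^{-2itB_j(x)}=e^{\Lambda y_xt}$ with distinct nonzero real $y_x$. By Eq. (6), $\phi$ is analytic and not identically zero. Watson's lemma then gives $|I|=\exp[\Lambda\max(y_x,0)+O(\log\Lambda)]$.

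Expand the minor by the Cauchy–Binet formula. By the rearrangement inequality, the term belonging to $p$ configurations with values $y_1<\dots<y_p$ has modulus

$$\exp\Big\{\Lambda\sum_{k=1}^p\big[\max(y_k,0)+y_k(t_k+l_0+k-1)\big]+O(\log\Lambda)\Big\}.$$

The sum is strictly increasing in each $y_k$. The term with the $p$ largest values thus dominates all others, which proves the claim.

*All spins.* Fix a real $J$ for which these minors are nonzero for every $j$, with $l_0=(j-2)p$. Consider $\det[\alpha_j^l\,g_j(t_k+l)]$, with rows $(j,k)$, $k\le p$, and columns $l=0,\dots,qp-1$, as a polynomial in $\alpha_2,\dots,\alpha_N$. In its Laplace expansion, assigning consecutive blocks of $p$ columns to $j=2,3,\dots$ gives a monomial that no other assignment produces. Its coefficient is the product of the minors. The determinant is therefore nonzero for some $\alpha_j\in(0,1)$.

Now take $r_j=r\alpha_j$ and let $r\to0$, so that $v_j\to\pi/4$. After removing the positive factors $4\cos(2v_jt_k)$, the kernels in Eq. (10) are $r^lM_{(j,k),l}$. The entries of $M$ are uniformly bounded, and its first $qp$ columns have a bounded inverse. For each $a<qp$, some linear combination of the kernels thus equals $\delta_{al}$ for $l<qp$ and is $O(r^{l-a})$ for $l\ge qp$. For small $r$ it reproduces $\sigma_{a+2}$ as accurately as desired.

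This property survives a small change of $(v,J)$. We may therefore also assume that, for all $x\neq y$,

$$\sin[V(x)-V(y)]\ne0,\qquad E(x)+V(x)-E(y)-V(y)\notin2\pi\mathbb Z. \tag{11}$$

*The slow modes.* The eigenvalues of $A^0$ are $e^{-i[E(x)-E(y)]}\cos[V(x)-V(y)]$. They have modulus less than one off the diagonal and equal one on it. We show that for small $h>0$,

$$\|A^2|_{\mathcal E}\|\le1-ch^2 . \tag{12}$$

Here and in the rest of this proof, $c$ and $C$ are positive constants independent of $h$.

Let $F\in\mathcal E$ have norm one, and put $\eta^2=1-\|A^2F\|^2$. Write $R_\pm F=AF\pm O_1$ and $R_\pm AF=A^2F\pm O_2$ with $O_1,O_2$ odd. Then $\eta^2=\|O_1\|^2+\|O_2\|^2$. The operator $G=(R_+-1)F$ satisfies

$$(R_+-R_-)G=2O_2+(R_+-R_-)O_1-2O_1 ,$$

and the right-hand side has norm at most $6\eta$.

By Eq. (11), $H_+$ is nondegenerate at $h=0$, so its eigenprojections are within $O(h)$ of the $|x\rangle\langle x|$. Since $G$ is orthogonal to them, its diagonal part is $O(h)\|G\|$. Also by Eq. (11), $R^0_+-R^0_-$ is invertible on off-diagonal operators. Hence $\|G\|\le C\eta$, and the second condition in Eq. (11) gives $\|[H_+,F]\|\le C\eta$.

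The odd part $[V,F]$ of this commutator shows that the off-diagonal part of $F$ has norm at most $C\eta$. The even part $[H_M,F]$ then gives $h\|[\sum_jZ_j,F_{\rm diag}]\|\le C\eta$. Commutation with $\sum_jZ_j$ is injective on traceless diagonal operators. Thus $1=\|F\|\le C\eta/h$, which proves Eq. (12).

*The limit.* Let $Q=Q^0+O(h)$ be the spectral projection of $A$ for its eigenvalues near one, where $Q^0$ projects onto the diagonal. Both $\beta'$ and $(A^0_t)^\dagger Z_j$ are off-diagonal, so $Q\beta=O(h^2)$ and $Q^\dagger A_t^\dagger Z_j=O(h)$. By Eq. (12), the sequence $\langle Z_j,A_tA^lQ\beta\rangle$ has $\ell^2$ norm $O(h^2)$. On the complementary spectral subspace, $A^l$ decays geometrically, uniformly in $h$.

Hence $h^{-1}\langle Z_j,A_tA^l\beta\rangle$ converges in $\ell^2$ to Eq. (10). The trace in Lemma 1 tends to $D\prod_j\cos(2v_jt_1)\ne0$. Choosing $h$ small and then applying Lemma 1 completes the proof. ∎

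Theorems 2 and 3 place no limit on the readout precision, and full-rank linear memories are known to be badly conditioned in general [15]. Our last construction shows that exponentially long recall is also possible at a cost polynomial in its length.

We couple spin 2 to field-free spins with binary-weighted strengths, which splits its resonance into a comb of equally spaced lines. The underlying ideas are those of frequency-comb memories [16] and of linear cycle reservoirs, whose step-shaped memory profile is known [17].

**Theorem 4.** *Let $N\ge3$, $L=2^{N-2}$, $N_v=L+1$, $\Delta t=1$ and $0<\varepsilon\le1/2$. Define $\omega\in(0,\pi/2)$ by $r=\cos\omega=(\varepsilon/4)^{1/(2L)}$, and let*

$$H=\delta(Z_1+Z_2)+\frac\omega2X_1X_2+\frac{\pi(L+1)}{2L}\sum_{j=3}^N2^{j-3}X_2X_j . \tag{13}$$

*There is an absolute constant $c_0>0$ such that, if $0<\delta\le c_0\varepsilon^2L^{-13}$, then $\mathcal R(d)\ge1-\varepsilon$ for all $d\le L+1$. This remains true if every readout has a root-mean-square error of up to $\delta^{5/2}$.*

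*Proof.* In this proof $c$ and $C$ are absolute constants.

*Exact linearity.* The operators $X_3,\dots,X_N$ are conserved, and they are uniformly distributed in the maximally mixed initial state. The readouts are thus averages over two-spin models with the longitudinal term $\nu_mX_2/2$, where

$$\nu_m=\pi m(L+1)/L,\qquad m=\pm1,\pm3,\dots,\pm(L-1).$$

In each such model, the span of $X_1,Y_1,Z_1X_2,Z_1Y_2,Z_1Z_2$ is closed under commutation with $H$ and is annihilated by $\mathrm{Tr}_1$. So $\mathcal B_t$ vanishes on traceless operators of spin 2. The Bloch vector of spin 2 is then exactly $S=\sum_l\sigma_{l+2}S_l$, with $S_l=\mathcal A^lb$. Each of its three components is bounded by one for every choice of signs, so $\sum_l\|S_l\|\le3$.

*Error of the weak-field kernel.* The Dyson series and Lemma 2 give, uniformly in $\nu_m$,

$$\|\mathcal A_t-A_t^0\|\le C\delta,\qquad\|b_t\|\le C\delta^2,\qquad\|b-\delta^2\beta'\|\le C\delta^3 .$$

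The map $A^0$ fixes $X_2$ and acts as $r$ times a rotation on the $Y_2,Z_2$ plane, which contains $\beta'$. Note that $1-r\ge c/L$. With $S_l^0=\delta^2(A^0)^l\beta'$, the identity

$$\mathcal A^l-(A^0)^l=\sum_{a<l}\mathcal A^{l-1-a}(\mathcal A-A^0)(A^0)^a$$

gives $\|S_l-S_l^0\|\le CL\delta^3$ for all $l$. Consequently

$$\sum_l\|S_l\|^2\le\|b\|\sum_l\|S_l^0\|+3\sup_l\|S_l-S_l^0\|\le CL\delta^3 .$$

The component $e_l$ of $S_l-S_l^0$ in the $Y_2,Z_2$ plane obeys $\|e_0\|\le C\delta^3$ and $\|e_{l+1}\|\le r\|e_l\|+C\delta\|S_l\|$. Its $\ell^2$ norm is therefore at most $CL^{3/2}\delta^{5/2}$.

The term $\sigma_1\langle Z_2,b_{t_k}\rangle$ in Eq. (4) can be subtracted with error $O(\delta^3)$, because $z_{1,1}=\sigma_1\cos\omega t_1+O(\delta)$ and $\omega t_1\le\pi/6$. After this subtraction, Eq. (10) shows that $z_{2,k}$ equals

$$z_k^0=4\delta^2\cos(\omega t_k)\sum_{l\ge0}(-r)^l\sigma_{l+2}\,\frac1L\sum_mI_\omega(0,\nu_m)\,e^{-i\pi m(k+l)/L}$$

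up to an $L^2$ error $CL^{3/2}\delta^{5/2}$. This bound includes the allowed readout error.

*Inversion.* Solving Eq. (6) with $w=0$ and integrating gives

$$I_\omega(0,\nu)=4e^{-i\nu/2}\sin\frac\omega2\;\frac{\omega\cos\frac\omega2\sin\frac\nu2-\nu\sin\frac\omega2\cos\frac\nu2}{\nu(\nu^2-\omega^2)} .$$

For $m>0$ we have $\tan(\nu_m/2)=-\cot(\pi m/2L)<0$, so the two terms in the numerator have the same sign. The value at $-m$ is the complex conjugate. Since $\pi<|\nu_m|<\pi L$ and $\omega^2\ge2(1-r)\ge c/L$, we obtain $|I_\omega(0,\nu_m)|\ge cL^{-4}$.

For $a=0,\dots,L-1$ and $k=1,\dots,L$, take the real weights

$$w_{ak}=\frac{(-r)^{-a}}{4\delta^2\cos\omega t_k}\,\frac1L\sum_m\frac{e^{i\pi m(k+a)/L}}{I_\omega(0,\nu_m)},\qquad|w_{ak}|\le C\varepsilon^{-1/2}L^4\delta^{-2}.$$

Discrete Fourier orthogonality, first in $k$ and then in $m$, gives

$$\sum_{k=1}^Lw_{ak}z_k^0=\sum_{p\ge0}(-r^L)^p\,\sigma_{a+pL+2}. \tag{14}$$

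The terms with $p\ge1$ have $L^2$ norm $r^L/\sqrt{1-r^{2L}}<0.6\sqrt\varepsilon$. Replacing $z^0_k$ by the actual readouts adds at most $C\varepsilon^{-1/2}L^{13/2}\delta^{1/2}$, which is below $0.4\sqrt\varepsilon$ for small $c_0$. This recovers $\sigma_2,\dots,\sigma_{L+1}$, and $z_{1,1}$ recovers $\sigma_1$. ∎

Averaging $\lceil\delta^{-5}\rceil$ measurements per node provides the required precision. At the largest allowed $\delta$ this number is polynomial in $L/\varepsilon$, although the exponents are crude and far from practical.

Finally, we connect these designs to the OTOC. At zero field, $Z_j(t)=e^{2it(v_jX_1X_j+X_jB_j)}Z_j$, which gives

$$O_j(t)=2^{-N}\mathrm{Tr}[Z_1Z_j(t)Z_1Z_j(t)]=\cos4v_jt .$$

The retention factor per step in Eq. (10) thus satisfies

$$r_j^2=\tfrac12\big[1+O_j(\Delta t)\big].$$

The estimator in Eq. (14) has accuracy $(1-r^{2L})r^{2Lp}$ at delay $a+pL+2$. A faster initial decay of the OTOC therefore raises the accuracy on the first plateau and shortens the tail, which is the trend observed in Ref. [5]. These accuracies sum to $L$ for every $r$. That total is set by the couplings among the memory spins, on which the zero-field OTOC does not depend.

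## Summary

We determined the largest short term memory capacity of the transverse field Ising reservoir with binary inputs. With enough virtual nodes it equals $4^N/8$, and it can be approached with almost perfect accuracy at all delays up to that length. The trade-off between memory length and accuracy seen in simulations is thus not intrinsic to the model. With $N_v\le2^{N-2}$ virtual nodes, $(N-1)N_v+1$ inputs can be recalled, which gives 51 against an upper bound of 60 for six spins and ten virtual nodes. An explicit Hamiltonian recalls $2^{N-2}+1$ inputs at a measurement cost polynomial in that length.

The results concern ideal unitary evolution between the inputs and optimally trained weights. The reservoirs of Theorems 2 and 3 arise as limits with weak signals and large weights, so their performance should not be expected at a fixed numerical or experimental precision. They are also nearly linear, and we make no claim about nonlinear tasks. The exact optimum for $N_v<2^{2N-3}-1$ is not settled in general, including the gap between 51 and 60. It also remains open whether a memory of order $4^N$ can be reached at a measurement cost polynomial in its length.
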